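\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{vide}[prop]{}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remarks}
\numberwithin{equation}{prop}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
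\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{{(\bullet)}}
\newcommand{\Lot}{\otimes^{\mathbb{L}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\Dcoh}{D^{\mathrm{b}}_{\mathrm{coh}}}
\newcommand{\LDb}{\smash{\underrightarrow{LD}}^{\mathrm{b}}}
\newcommand{\LD}{\LDb_{\Q}}
\newcommand{\LDqc}{\LDb_{\Q,\mathrm{qc}}}
\newcommand{\LDcoh}{\LDb_{\Q,\mathrm{coh}}}
\newcommand{\limQ}{\mathop{\underrightarrow{\lim}}\nolimits_{\Q}}
\newcommand{\hdag}{{}^{\dag}}
\newcommand{\riso}{\overset{\sim}{\longrightarrow}}

\begin{document}

\title{Quasi-coherent inductive systems of arithmetic $\D$-modules,\\
passage to the limit and overcoherence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\PP$ be a smooth formal scheme, separated and quasi-compact, over a
complete discrete valuation ring of mixed characteristic whose residue field is
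perfect. We consider Berthelot's inductive systems of arithmetic $\D$-modules on
$\PP$, allowing logarithmic poles and overconvergent singularities. Caro proved
that passage to the limit on the level identifies overcoherent systems with
overcoherent complexes of $\D^\dag$-modules. We give a short proof of this
theorem and of the stability criterion on which it rests. It comes from a
stronger statement: on quasi-coherent systems, the limit functor detects
isomorphisms, and hence coherence.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\PP$ be a smooth formal scheme, separated and quasi-compact, over a
complete discrete valuation ring $\V$ of mixed characteristic $(0,p)$ whose
residue field is perfect. Fix a divisor $T$ of its special fibre, and let
$\PP^\sharp$ be $\PP$ with the logarithmic structure of a (possibly empty) strict
normal crossing divisor. Berthelot's theory attaches to these data an inductive
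system $\A^\bu$ of $p$-adically complete sheaves of differential operators,
indexed by the level. Its limit, tensored with $\Q$, is
$\A^\dag=\D^\dag_{\PP^\sharp}(\hdag T)_\Q$. The cohomological operations are
defined on a category $\LDqc(\A^\bu)$ of quasi-coherent inductive systems, from
which a functor $\limQ$ leads to $\Db(\A^\dag)$. On coherent objects it is an
equivalence
\[
(*)\qquad \limQ\colon \LDcoh(\A^\bu)\cong \Dcoh(\A^\dag).
\]
This is due to Berthelot \cite[4.2.4]{Be3}, and to Caro \cite[\S2]{Ca16} in the
present generality.

A coherent complex is overcoherent if it stays coherent after any smooth inverse
image followed by any localisation outside a divisor \cite{Ca04}. The definition
makes sense on both sides of $(*)$, and the main theorem of \cite{Ca16} says that
the two notions agree:
\[
(**)\qquad \limQ\colon \LDb_{\Q,\mathrm{ovcoh}}(\A^\bu)\cong
\Db_{\mathrm{ovcoh}}(\A^\dag).
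\]
The difficulty is that the localisation of a coherent system is a priori only
quasi-coherent over $\A^\bu$, so that $(*)$ does not apply to it. Caro overcomes
this with a stability criterion \cite[3.5.1, 3.5.2]{Ca16}. To prove it, he
constructs an abelian category of systems up to lim-ind-isogeny and develops in
it a theory of coherence, a localisation functor and a theorem A. This reduces
the question to finitely generated modules. He then uses noetherianity to remove
the torsion and the kernels of the transition maps, builds an inverse morphism
by the factorisation theorem for countable unions of Banach spaces
\cite[8.9]{Sch}, and returns to sheaves. The later account \cite{Ca19} is built
on the same abelian category, and we know of no other proof.

In this paper we deduce the criterion and $(**)$ from the following two
statements (Theorems \ref{conservative} and \ref{detect}).
\begin{itemize}
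\item \emph{A morphism of $\LDqc(\A^\bu)$ is an isomorphism if its limit is one.}
\item \emph{An object of $\LDqc(\A^\bu)$ is coherent if its limit is coherent.}
\end{itemize}
The second was expected to be false in \cite[5.4.9]{Ca16}. The simplification
comes from proving that a cone vanishes instead of constructing an inverse. The
cohomology groups of the cone need not be separated or of finite type, but they
are derived $p$-complete, which is enough for Baire's theorem. Thus the first
statement, which already contains \cite[3.5.1]{Ca16}, is proved directly for
complexes, with no finiteness hypothesis and no property of differential
operators.

Baire's theorem also underlies Caro's proof, through the factorisation theorem.
Its use for derived complete modules is Bhatt's idea: Lemma \ref{baire} extends
to inductive systems his theorem that a derived complete torsion module has
bounded torsion \cite{Bh}.

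\bigskip
The paper has three chapters. The first proves that $\limQ$ detects
isomorphisms. In the second we write coherent systems as systems induced from a
single level. This gives a direct proof of $(*)$, included so that no result of
\cite{Ca16} is needed, and then the fact that $\limQ$ detects coherence. The
third deduces Caro's criterion and the equivalence $(**)$.

\section*{Notations}

We write $\pi$ for a uniformiser of $\V$. All formal schemes are smooth,
separated and quasi-compact over $\V$, and roman letters denote special fibres.
We fix $\PP$, with $d=\dim P$, a strict normal crossing divisor $\ZZ$ of $\PP$
and an effective divisor $T$ of $P$, and we put $\PP^\sharp=(\PP,\ZZ)$. As in
\cite{Ca16}, we also fix a nondecreasing map $\lambda_0\colon\N\to\N$ with
$\lambda_0(m)\geq m$. With the sheaves of \cite[4.2]{Be1}, put
\[
\B^{(m)}=\widehat{\B}^{(\lambda_0(m))}_{\PP}(T),\qquad
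\A^{(m)}=\B^{(m)}\widehat{\otimes}_{\OO_\PP}\widehat{\D}^{(m)}_{\PP^\sharp},\qquad
\A^\dag=\varinjlim_m \A^{(m)}\otimes\Q .
\]
Locally, $\widehat{\B}^{(m)}_\PP(T)=\OO_\PP\{X\}/(t^{p^{m+1}}X-p)$, where $t$
lifts an equation of $T$. The sheaves $\B^{(m)}$ and $\A^{(m)}$ have no
$p$-torsion \cite[4.3.3]{Be1}. Modules are left modules.

For a complex $\E$ of sheaves of $\V$-modules, put
$\E_i=\V/\pi^{i+1}\Lot_\V\E$ and $\E^\wedge=\R\varprojlim_i\E_i$. We call $\E$
\emph{complete} if $\E\to\E^\wedge$ is an isomorphism. A complex
$\E\in\Db(\OO_\PP)$ is \emph{quasi-coherent} if it is complete and $\E_0$ has
quasi-coherent cohomology on $P$ \cite[3.2.1]{Be3}. Such complexes form a
triangulated subcategory.

Every open subset of $\PP$ is a noetherian space of dimension at most $d$. Its
sheaf cohomology therefore vanishes in degrees $>d$ and commutes with filtered
inductive limits.

\section{The limit functor on quasi-coherent inductive systems}

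\subsection{Reminders on Berthelot's categories}

\begin{vide}
We recall the definitions of \cite[4.2.1--4.2.3]{Be3}. An $\A^\bu$-module
$\E^\bu$ is an inductive system of $\A^{(m)}$-modules $\E^{(m)}$, with
$\A^{(m)}$-linear transition maps $\alpha^{(r,m)}\colon\E^{(m)}\to\E^{(r)}$. Let
$\lambda,\chi\colon\N\to\N$ be nondecreasing, with $\lambda(m)\geq m$. The system
$\chi^*\E^\bu$ has the same terms as $\E^\bu$ and transition maps
$p^{\chi(r)-\chi(m)}\alpha^{(r,m)}$, and $\lambda^*\E^\bu$ is the system
$(\E^{(\lambda(m))})_m$. Both functors are exact, and there is a natural morphism
\[
c\colon\E^\bu\to\lambda^*\chi^*\E^\bu,\qquad
c^{(m)}=p^{\chi(\lambda(m))}\alpha^{(\lambda(m),m)} .
\]
The category $\LD(\A^\bu)$ is the triangulated localisation of $\Db(\A^\bu)$ in
which the morphisms $c$ become invertible. Its morphisms are given by the
filtered limit
\begin{equation}\label{homLD}
\Hom_{\LD}(\E^\bu,\FF^\bu)=\varinjlim_{\lambda,\chi}
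\Hom_{D(\A^\bu)}(\E^\bu,\lambda^*\chi^*\FF^\bu).
\end{equation}
The exact functor $\E^\bu\mapsto\varinjlim_m\E^{(m)}\otimes\Q$ inverts $c$, and so
defines $\limQ\colon\LD(\A^\bu)\to\Db(\A^\dag)$.

The full subcategory $\LDqc(\A^\bu)$ consists of the objects isomorphic to some
$\E^\bu$ with every $\E^{(m)}$ quasi-coherent.
\end{vide}

We shall use the following classical lemma twice (compare \cite{Ke}).

\begin{lemm}\label{ghost}
Let $K_0\to K_1\to\dots\to K_{b-a+1}$ be morphisms in the derived category of an
abelian category, each of them zero on cohomology. If the cohomology of every
$K_r$ lies in degrees $[a,b]$, then the composite is zero.
\end{lemm}

\begin{proof}
The composite $\tau_{\leq j}K_r\to\tau_{\leq j}K_{r+1}\to H^j(K_{r+1})[-j]$ is
zero, so its first arrow factors through $\tau_{\leq j-1}K_{r+1}$. By induction,
$K_0\to K_r$ factors through $\tau_{\leq b-r}K_r$, which is zero for $r=b-a+1$.
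\end{proof}

\subsection{Global sections of quasi-coherent complexes}

\begin{vide}\label{dercomp}
An abelian group $M$ is \emph{derived complete} if the map
\[
\theta_M\colon M^\N\to M^\N,\qquad (x_n)_n\mapsto(x_n-px_{n+1})_n
\]
is bijective. This holds if a power of $p$ kills $M$. The property is stable
under products and, since $M\mapsto M^\N$ is exact, under kernels, cokernels and
extensions. In particular it passes to $\varprojlim$ and $\varprojlim^1$ of a
tower. If $\E$ is a complete complex and $\UU$ is open in $\PP$, the Milnor
sequence
\[
0\to{\varprojlim}^1H^{j-1}(\UU,\E_i)\to H^j(\UU,\E)\to\varprojlim H^j(\UU,\E_i)\to0
\]
therefore shows that $H^j(\UU,\E)$ is derived complete.
\end{vide}

\begin{lemm}\label{baire}
Let $(M^{(m)},\alpha^{(r,m)})$ be an inductive system of derived complete groups
such that $\varinjlim M^{(m)}\otimes\Q=0$. For each $m$, we have
$p^r\alpha^{(r,m)}=0$ for all large $r$.
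\end{lemm}

\begin{proof}
Give $M=M^{(m)}$ its $p$-adic pseudometric. Every series $\sum p^na_n$ converges
in $M$: if $\theta_M(x)=a$, then $x_0-\sum_{n<s}p^na_n=p^sx_s$. Thus $M$ is a
complete pseudometric space, and Baire's theorem applies to it.

By hypothesis, $M$ is the union of the increasing subgroups
$N_r=\ker(p^r\alpha^{(r,m)})$. The closure of some $N_r$ therefore has an
interior point. Being a subgroup, it contains some $p^sM$, whence
\[
p^sM\subset N_r+p^{s+1}M .
\]
Applying $p^r\alpha^{(r,m)}$, we see that $I=p^{r+s}\alpha^{(r,m)}(M)$ satisfies
$I=pI$. Any $y_0\in I$ is then the first term of a sequence with $y_n=py_{n+1}$.
As $\theta_{M^{(r)}}$ is injective, $y_0=0$. Hence $I=0$ and $N_{r+s}=M$.
\end{proof}

\begin{lemm}\label{faithful}
Let $\UU=\mathrm{Spf}\,R$ be an affine open of $\PP$, and let $u\colon\E\to\FF$ be
a morphism of $\Db(\OO_\UU)$ between quasi-coherent complexes. If
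$\R\Gamma(\UU,u)$ is zero in $D(R)$, then $u=0$.
\end{lemm}

\begin{proof}
Consider the adjunction morphism
$\epsilon_\E\colon\OO_\UU\otimes_R\R\Gamma(\UU,\E)\to\E$; recall that $\OO_\UU$ is
flat over $R$. By Serre's theorems, $\epsilon$ is an isomorphism for a
quasi-coherent sheaf on the affine scheme $U$. By truncation, it is one for
$\E_0$. Since $\E_0$ is the cone of $\pi$ on $\E$, this says that
$(\epsilon_\E)_0$ is an isomorphism. So are all the $(\epsilon_\E)_i$, by
induction on $i$, and so is $\epsilon_\E^\wedge$.

By naturality of $\epsilon$, the hypothesis gives $u\circ\epsilon_\E=0$.
Completing, we get $u^\wedge=0$. As $\E$ and $\FF$ are complete, $u=0$.
\end{proof}

\subsection{An isomorphism criterion}

\begin{theo}\label{conservative}
A morphism $u$ of $\LDqc(\A^\bu)$ is an isomorphism if and only if $\limQ u$ is an
isomorphism.
\end{theo}

\begin{proof}
0) Suppose that $\limQ u$ is an isomorphism. By \eqref{homLD}, we may assume that
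$u$ is a morphism of $\Db(\A^\bu)$ between complexes that are quasi-coherent at
each level. Its cone $\CC^\bu$ is then quasi-coherent at each level, has
cohomology in some interval $[a,b]$, and satisfies $\limQ\CC^\bu=0$. We must show
that $\CC^\bu$ is zero in $\LD(\A^\bu)$.

1) \emph{For fixed $m$ and large $r$, the morphism
$p^r\alpha^{(r,m)}\colon\CC^{(m)}\to\CC^{(r)}$ is zero on cohomology sheaves.}

Since $\PP$ has a finite affine cover, it suffices to check this on an affine
open $\UU=\mathrm{Spf}\,R$. The groups $H^j(\UU,\CC^{(m)})$ are derived complete by
\ref{dercomp}. They vanish for $j\notin[a,b+d]$, and
\[
\varinjlim_m H^j(\UU,\CC^{(m)})\otimes\Q=H^j(\UU,\limQ\CC^\bu)=0 .
\]
By Lemma \ref{baire}, from every level $m$ there starts a morphism
$p^r\alpha^{(r,m)}$ that is zero on all the $H^j(\UU,-)$. Compose $b+d-a+1$
successive morphisms of this kind. The result has the form $p^s\alpha^{(s',m)}$,
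and its image under $\R\Gamma(\UU,-)$ is zero in $D(R)$ by Lemma \ref{ghost}. By
Lemma \ref{faithful}, it is zero on $\UU$. So is $p^r\alpha^{(r,m)}$ for
$r\geq\max(s,s')$.

2) Take $\chi=\mathrm{id}$. By step 1, we can choose $\lambda$ so that
$c\colon\CC^\bu\to\lambda^*\chi^*\CC^\bu$ is zero on cohomology. Put
$\Phi=\lambda^*\chi^*$. As $\Phi$ is exact, all the arrows of
\[
\CC^\bu\xrightarrow{\ c\ }\Phi\CC^\bu\xrightarrow{\Phi(c)}\Phi^2\CC^\bu
\xrightarrow{\Phi^2(c)}\cdots\longrightarrow\Phi^{b-a+1}\CC^\bu
\]
are zero on cohomology, and their composite is zero by Lemma \ref{ghost}. But each
arrow is invertible in $\LD(\A^\bu)$, because the natural transformation
$\mathrm{id}\to\Phi$ is invertible there. Hence $\CC^\bu$ is zero in
$\LD(\A^\bu)$.
\end{proof}

\section{Coherent inductive systems}

\subsection{Extension of scalars, extraordinary inverse image}

\begin{vide}\label{found}
We use three foundational facts on differential operators. The references are to
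Berthelot; for the logarithmic versions see \cite{Mo} and \cite{Ca09}.
\begin{itemize}
\item[(a)] The sheaf of rings $\A^{(m)}$ is coherent, and its coherent modules
satisfy theorems A and B \cite[3.3]{Be1}. Thus, on an affine open, an object of
$\Dcoh(\A^{(m)})$ is isomorphic to a bounded above complex of free modules of
finite rank.
\item[(b)] The sheaf of rings $\A^\dag$ is coherent and flat over each $\A^{(m)}$
\cite[3.5, 4.3]{Be1}. Every coherent $\A^\dag$-module has the form
$\A^\dag\otimes_{\A^{(n)}}\GG$ for some $n$ and some coherent $\A^{(n)}$-module
$\GG$ \cite[3.4.5, 3.6.2]{Be1}.
\item[(c)] For $U\subset P$ affine open, the ring
$\Gamma(U,\D^{(n)}_{P^\sharp})$ has finite global dimension
(\cite[4.4]{Be2}, \cite[5.3.1]{Mo}).
\end{itemize}
\end{vide}

\begin{vide}\label{pullback}
Let $(\PP',\ZZ',T')$ be a second triple, with sheaves $\B'^{(m)}$, $\A'^{(m)}$ and
$\A'^\dag$. Let $f\colon\PP'^\sharp\to\PP^\sharp$ be a morphism of relative
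dimension $\delta$ such that $f^{-1}(T)\subset T'$ as closed subschemes. The
transfer bimodules are
\[
\KK^{(m)}=\varprojlim_i\ \B'^{(m)}_i\otimes_{f^{-1}\B^{(m)}_i}f^{-1}\A^{(m)}_i,
\qquad \KK^\dag=\limQ\KK^\bu .
\]
The extraordinary inverse image functors on $\LDqc(\A^\bu)$ and on
$\Dcoh(\A^\dag)$ are defined by
\[
f^!\E^\bu=\bigl(\KK^\bu\Lot_{f^{-1}\A^\bu}f^{-1}\E^\bu\bigr)^\wedge[\delta],
\qquad
f^!\E=\KK^\dag\Lot_{f^{-1}\A^\dag}f^{-1}\E\,[\delta]
\]
(see \cite[4.3.2]{Be3}, \cite[1.1]{Ca06}). If $f$ is the identity of
$\PP^\sharp$, then $\KK^\bu=\A'^\bu$. In that case $f^!$ is written $(\hdag T')$
and is called \emph{localisation outside $T'$}.
\end{vide}

The next lemma serves only to keep our complexes inside the bounded categories.

\begin{lemm}\label{bounded}
Let $\GG\in\Dcoh(\A^{(n)})$. The complexes
$\NN^{(m)}=\KK^{(m)}\Lot_{f^{-1}\A^{(n)}}f^{-1}\GG$, for $m\geq n$, are
quasi-coherent, and their cohomology lies in an interval independent of $m$.
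\end{lemm}

\begin{proof}
1) The sheaf $\KK^{(m)}$ is the limit of a tower of quasi-coherent sheaves, flat
over the rings $\V/\pi^{i+1}$, each of which is the reduction of the next. By
Mittag-Leffler on affine opens, it is a quasi-coherent complex. By
\ref{found}(a), $\NN^{(m)}$ is locally a bounded above complex of finite sums of
copies of $\KK^{(m)}$. Hence $\NN^{(m)}_0$ has quasi-coherent cohomology, and
$\NN^{(m)}$ is complete because completion has finite cohomological amplitude.

An upper bound for the cohomology of $\GG$ is one for $\NN^{(m)}$. A lower bound
for $\NN^{(m)}_0$ is one for every $\NN^{(m)}_i$, and so for their derived limit
$\NN^{(m)}$. It remains to bound $\NN^{(m)}_0$ below, uniformly in $m$.

2) \emph{The Tor-dimension of $\B'^{(m)}_0$ over $f^{-1}\B^{(n)}_0$ is at most
$d+1$.} Locally, the morphism between these rings is
\[
f^{-1}\OO_P[X]/(gX)\to\OO_{P'}[Y]/(g'Y),\qquad X\mapsto hY,
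\]
where $g$ and $g'=hf^*(g)$ are powers of equations of $T$ and $T'$. The
non-zero-divisor $gX$ is sent to the non-zero-divisor $g'Y$, so
$\B'^{(m)}_0=\OO_{P'}[Y]\Lot_{f^{-1}\OO_P[X]}f^{-1}\B^{(n)}_0$. The claim follows,
since the rings $\OO_{P,x}[X]$ are regular of dimension at most $d+1$.

3) We obtain $\NN^{(m)}_0$ from $\GG_0$ by derived extension of scalars along the
two arrows
\[
\B^{(n)}_0\otimes_{\OO_P}\D^{(n)}_{P^\sharp}\to
\B^{(m)}_0\otimes_{\OO_P}\D^{(n)}_{P^\sharp}\to
\B^{(m)}_0\otimes_{\OO_P}\D^{(m)}_{P^\sharp},
\]
followed by the derived tensor product with $\KK^{(m)}_0$. In local coordinates,
the usual basis of differential operators is a basis of each of these rings over
its first factor, both on the left and on the right. On underlying complexes, the
three operations are therefore
\[
\B^{(m)}_0\Lot_{\B^{(n)}_0}-,\qquad
\D^{(m)}_{P^\sharp}\Lot_{\D^{(n)}_{P^\sharp}}-,\qquad
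\B'^{(m)}_0\Lot_{f^{-1}\B^{(m)}_0}f^{-1}(-).
\]
The first and the third lower the bound by at most $d+1$, by step 2. The second
is applied to a complex with quasi-coherent cohomology, so it can be computed on
sections over the members of a finite affine cover. By \ref{found}(c), it lowers
the bound by an amount independent of $m$.
\end{proof}

\subsection{Coherence in the sense of Berthelot}

\begin{defi}[{\cite[4.2.3]{Be3}}]\label{defcoh}
An object of $\LD(\A^\bu)$ is \emph{coherent} if, for some $\lambda$, it is
isomorphic to a bounded complex $\FF^\bu$ of $\lambda^*\A^\bu$-modules such that
$\FF^{(m)}\in\Dcoh(\A^{(\lambda(m))})$ and
$\A^{(\lambda(r))}\Lot_{\A^{(\lambda(m))}}\FF^{(m)}\riso\FF^{(r)}$ for all
$r\geq m$. These objects form the full subcategory $\LDcoh(\A^\bu)$.
\end{defi}

\begin{vide}\label{induced}
The exact functor $\FF^\bu\mapsto\FF^{(n)}$ has a left adjoint, whose derived
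functor $I_n$ is given by
\[
(I_n\GG)^{(m)}=\A^{(m)}\Lot_{\A^{(n)}}\GG\quad(m\geq n),\qquad
(I_n\GG)^{(m)}=0\quad(m<n).
\]
For $\GG\in\Dcoh(\A^{(n)})$, Lemma \ref{bounded} with $f=\mathrm{id}$ and $T'=T$
shows that $I_n\GG$ is bounded and quasi-coherent at each level.

\emph{Up to isomorphism, the coherent objects are exactly these $I_n\GG$.} Indeed,
$\lambda^*I_n\GG$ satisfies the conditions of \ref{defcoh} for $\lambda(m)=m+n$.
Conversely, if $\FF^\bu$ satisfies them, then
$\FF^\bu\cong\lambda^*I_{\lambda(0)}\FF^{(0)}$. In particular coherent objects are
quasi-coherent. Their limits are coherent by \ref{found}(b), since
$\limQ I_n\GG=\A^\dag\otimes_{\A^{(n)}}\GG$.
\end{vide}

\begin{lemm}\label{commute}
In the situation of \ref{pullback}, let $\E^\bu\in\LDcoh(\A^\bu)$. Then
$f^!\E^\bu$ belongs to $\LDqc(\A'^\bu)$, and the natural morphism
$f^!\limQ\E^\bu\to\limQ f^!\E^\bu$ is an isomorphism.
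\end{lemm}

\begin{proof}
We may take $\E^\bu=I_n\GG$. By Lemma \ref{bounded}, the tensor product that
defines $f^!\E^\bu$ is bounded and quasi-coherent before completion. The
completion can thus be omitted, and ordinary derived tensor products commute with
$\limQ$.
\end{proof}

The following proposition is Berthelot's (see \cite[4.2.4]{Be3}, and
\cite[2.3.3, 2.4.4, 2.5.7]{Ca16} for this setting). We prove it by adjunction.

\begin{prop}\label{berthelot}
\begin{enumerate}
\item For $\E^\bu\in\LDcoh(\A^\bu)$ and any $\FF^\bu\in\LD(\A^\bu)$, the functor
$\limQ$ induces a bijection
$\Hom_{\LD}(\E^\bu,\FF^\bu)\riso\Hom_{D(\A^\dag)}(\limQ\E^\bu,\limQ\FF^\bu)$.
\item The functor $\limQ\colon\LDcoh(\A^\bu)\to\Dcoh(\A^\dag)$ is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
1) Take $\E^\bu=I_n\GG$. The functor $\Hom_{D(\A^{(n)})}(\GG,-)$ commutes with
filtered inductive limits of complexes whose cohomology is uniformly bounded. To
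see this, reduce to sheaves by truncation and use the local-to-global spectral
sequence: the functors $\mathcal{E}xt^j(\GG,-)$ commute with such limits by
\ref{found}(a), and so do the $H^i(\PP,-)$.

The maps $p^{-\chi(\lambda(n))}\colon\FF^{(\lambda(n))}\to\limQ\FF^\bu$ identify
$\varinjlim_{\lambda,\chi}(\lambda^*\chi^*\FF^\bu)^{(n)}$ with $\limQ\FF^\bu$. Hence
\eqref{homLD} and adjunction give
\begin{equation}\label{homind}
\begin{split}
\Hom_{\LD}(I_n\GG,\FF^\bu)
&=\varinjlim_{\lambda,\chi}\Hom_{D(\A^{(n)})}\bigl(\GG,(\lambda^*\chi^*\FF^\bu)^{(n)}\bigr)\\
&=\Hom_{D(\A^{(n)})}(\GG,\limQ\FF^\bu)
=\Hom_{D(\A^\dag)}(\A^\dag\otimes_{\A^{(n)}}\GG,\limQ\FF^\bu).
\end{split}
\end{equation}
This bijection sends the class of $u\colon I_n\GG\to\lambda^*\chi^*\FF^\bu$ to
$(\limQ c)^{-1}\circ\limQ u$, so it is the one induced by $\limQ$.

2) It remains to write every $\E\in\Dcoh(\A^\dag)$ as
$\A^\dag\otimes_{\A^{(n)}}\GG$ with $\GG\in\Dcoh(\A^{(n)})$. If $\E$ has at most
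one nonzero cohomology sheaf, this is \ref{found}(b). Otherwise, by truncation and
induction, $\E$ is the cone of a morphism $v\colon\limQ I_n\GG\to\limQ I_{n'}\GG'$.
By \eqref{homind}, for large $s$ and $m$, the morphism $p^sv$ comes from a morphism
$\GG\to(I_{n'}\GG')^{(m)}$, that is, from a morphism
$w\colon(I_n\GG)^{(m)}\to(I_{n'}\GG')^{(m)}$ of $\Dcoh(\A^{(m)})$. Since $v$ and
$p^sv$ have isomorphic cones,
$\E\cong\A^\dag\otimes_{\A^{(m)}}\mathrm{Cone}(w)$.
\end{proof}

\begin{theo}\label{detect}
An object $\FF^\bu$ of $\LDqc(\A^\bu)$ is coherent if and only if
$\limQ\FF^\bu\in\Dcoh(\A^\dag)$.
\end{theo}

\begin{proof}
Necessity was seen in \ref{induced}. If $\limQ\FF^\bu$ is coherent, Proposition
\ref{berthelot} provides a coherent object $\E^\bu$ and a morphism
$\E^\bu\to\FF^\bu$ whose limit is an isomorphism. This morphism is an isomorphism by
Theorem \ref{conservative}.
\end{proof}

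\section{Overcoherence}

\subsection{Stability of coherence under localisation outside a divisor}

Let $T'\supset T$ be a second divisor of $P$, with sheaves $\A'^\bu$ and
$\A'^\dag$. We regard complexes over these as complexes over $\A^\bu$ and $\A^\dag$
by restriction of scalars. This commutes with $\limQ$. It also preserves
quasi-coherence, which is a condition on the underlying $\OO_\PP$-modules. The
first two assertions below are Theorem 3.5.1 and Corollary 3.5.2 of \cite{Ca16}.

\begin{theo}[Caro]\label{criterion}
Let $\E^\bu\in\LDcoh(\A^\bu)$ and $\E=\limQ\E^\bu$.
\begin{enumerate}
\item If $\E\to(\hdag T')\E$ is an isomorphism, then $\E^\bu\to(\hdag T')\E^\bu$ is
an isomorphism in $\LDcoh(\A^\bu)$.
\item If $\E'^\bu\in\LDcoh(\A'^\bu)$ and $\limQ\E'^\bu\in\Dcoh(\A^\dag)$, then
$\E'^\bu\in\LDcoh(\A^\bu)$.
\item We have $(\hdag T')\E^\bu\in\LDcoh(\A^\bu)$ if and only if
$(\hdag T')\E\in\Dcoh(\A^\dag)$.
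\end{enumerate}
\end{theo}

\begin{proof}
By Lemma \ref{commute}, $\E^\bu\to(\hdag T')\E^\bu$ is a morphism of
$\LDqc(\A^\bu)$ with limit $\E\to(\hdag T')\E$. The first assertion is thus a case
of Theorem \ref{conservative}. The other two are Theorem \ref{detect} for the
quasi-coherent objects $\E'^\bu$ and $(\hdag T')\E^\bu$.
\end{proof}

\subsection{Comparison of the two notions of overcoherence}

\begin{defi}[{\cite[5.3.1, 5.4.1]{Ca16}}]\label{defovcoh}
For a reduced divisor $D$ of $P$, localisation outside $D$ means the functor
$(\hdag\, T\cup D)$, following the convention of \cite[3.5.8]{Ca16}. An object of
$\LDcoh(\A^\bu)$, respectively of $\Dcoh(\A^\dag)$, is said to be
\begin{itemize}
\item \emph{overcoherent in $\PP$} if its localisation outside every $D$ is
coherent over $\A^\bu$, respectively over $\A^\dag$;
\item \emph{overcoherent} if, for every smooth morphism $f\colon\PP'\to\PP$, with
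$\ZZ'=f^{-1}(\ZZ)$ and $T'=f^{-1}(T)$, its image under $f^!$ is coherent and
overcoherent in $\PP'$.
\end{itemize}
The full subcategories so defined carry the indices $\mathrm{ovcoh},\PP$ and
$\mathrm{ovcoh}$.
\end{defi}

\begin{theo}[{Caro, \cite[5.3.2, 5.4.3]{Ca16}}]\label{main}
An object $\E^\bu$ of $\LDcoh(\A^\bu)$ is overcoherent in $\PP$, respectively
overcoherent, if and only if $\E=\limQ\E^\bu$ is. These properties are local on
$\PP$, and $\limQ$ induces equivalences of categories
\[
\LDb_{\Q,\mathrm{ovcoh},\PP}(\A^\bu)\cong\Db_{\mathrm{ovcoh},\PP}(\A^\dag),
\qquad
\LDb_{\Q,\mathrm{ovcoh}}(\A^\bu)\cong\Db_{\mathrm{ovcoh}}(\A^\dag).
\]
\end{theo}

\begin{proof}
For overcoherence in $\PP$, the first assertion is Theorem \ref{criterion}.3. Now
let $f$ be smooth. By Lemma \ref{commute}, $f^!\E^\bu$ is quasi-coherent with limit
$f^!\E$. By Theorem \ref{detect}, one is coherent if and only if the other is. When
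they are, one is overcoherent in $\PP'$ if and only if the other is, by the case
already treated. This proves the first assertion, and the two equivalences are then
restrictions of that of Proposition \ref{berthelot}.

It now suffices to check locality for $\E$. It holds because coherence over
$\A^\dag$ is local, the functors of \ref{pullback} commute with restriction to open
subsets, and every divisor of an open subset extends to the whole special fibre by
taking its closure.
\end{proof}

\begin{rema}
\begin{enumerate}
\item Lemma \ref{commute} and Theorem \ref{detect} do not require $f$ to be smooth.
For any $f$ as in \ref{pullback} and any coherent $\E^\bu$, the system $f^!\E^\bu$
is therefore coherent as soon as $f^!\limQ\E^\bu$ is. For exact closed immersions,
this implication is the subject of \cite{Ca12}, where it is obtained under
additional hypotheses by means of spaces of type LB.
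\item Quasi-coherence cannot be dropped from Theorems \ref{conservative} and
\ref{detect}. On $\mathrm{Spf}\,\V$, the constant system $\V[1/p]/\V$ is sent to
zero by $\limQ$. It is nonzero in $\LD(\A^\bu)$, because no power of $p$ kills it,
and so it is not coherent by Proposition \ref{berthelot}.
\end{enumerate}
\end{rema}

\end{document}
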